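\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof that Patterson-Sullivan densities are stationary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a convex-cocompact group of isometries of $\HH^d$ and let $F$ be a Hölder potential. Leclerc proved, assuming an upper bound on $F$, that the $(\Gamma,F)$-Patterson-Sullivan densities are stationary for a random walk on $\Gamma$ with exponential moment. We give a short and self-contained proof, made of one kernel estimate and one affine recursion. The bound on $F$ is not needed, and the walk charges every element of $\Gamma$. By a theorem of Li, power Fourier decay follows for the equilibrium state of any Hölder potential on a convex-cocompact hyperbolic surface.
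\end{abstract}

\section{Introduction}

\subsection{State of the art}

A non-elementary random walk by isometries of hyperbolic space has a unique stationary measure on the sphere at infinity. Going back to Furstenberg's work on lattices \cite{Fu71}, one may ask conversely which measures arise from a walk on a given discrete group. The question has consequences in Fourier analysis. Bourgain and Dyatlov \cite{BD17} proved power decay for the Fourier transform of Patterson-Sullivan measures of convex-cocompact Fuchsian groups, and Li \cite{Li22} proved it for the stationary measure of every Zariski dense walk on $\mathrm{SL}_2(\R)$ with exponential moment. Realizing a measure by such a walk therefore gives its Fourier decay. Other approaches to Fourier decay are developed in \cite{BKS24} and \cite{LS26}.

To find the walk, one has to write the function $1$ as a positive sum of Radon-Nikodym derivatives. Positive sums of Poisson kernels were studied by Bonsall and Walsh \cite{BW89} and by Hayman and Lyons \cite{HL90}. Connell and Muchnik treated quasiconformal measures \cite{CM07a}, and Gibbs measures of cocompact groups \cite{CM07b}, by subtracting narrower and narrower bumps from a positive remainder. With a scheme of this kind, Li obtained an exponential moment for convex-cocompact groups and constant potentials \cite[Appendix]{LNP21}. Leclerc \cite{Le23} (see also \cite{Le24}) extended this to Hölder potentials satisfying a condition recalled below, and his paper is the closest to this one. Recently, Eskin and Rafi \cite{ER26} carried the method of Connell and Muchnik over to mapping class groups.

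\subsection{Our setting of interest}

Throughout, $\Gamma$ is a non-elementary, torsion-free, convex-cocompact group of orientation-preserving isometries of $\HH^d$, with limit set $\Lambda$. We write $M=\HH^d/\Gamma$ and denote the geodesic flow by $\phi_t$. A \emph{potential} is a Hölder function $F:T^1M\to\R$. It has a critical exponent $\delta_{\Gamma,F}$, a family of Patterson-Sullivan densities $(\mu_x)_{x\in\HH^d}$ on $\Lambda$, and a unique equilibrium state $m_F$ on $T^1M$; see \cite{PPS15}.

\begin{theorem}\label{main}
Let $F$ be any potential and $o$ any point of $\HH^d$. Let $\mu=\mu_o$ be the $(\Gamma,F)$-Patterson-Sullivan density at $o$, normalized to have mass one. There are a probability measure $\nu$ on $\Gamma$ and $\varepsilon>0$ such that
\[
\mu=\sum_{\gamma\in\Gamma}\nu(\gamma)\,\gamma_*\mu,\qquad
\sum_{\gamma\in\Gamma}\nu(\gamma)\,e^{\varepsilon d(o,\gamma o)}<\infty,\qquad
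\nu(\gamma)>0\ \text{ for all }\gamma\in\Gamma .
\]
\end{theorem}

The norm of $\gamma$ in $SO(d,1)$ is comparable to $e^{d(o,\gamma o)}$, so the second condition is the usual exponential moment. Theorem \ref{main} thus contains the main theorem of \cite{Le23} (Theorems 1.2 and 3.2 there). That theorem assumes the condition (R) that $F<\delta_{\Gamma,F}$ over the convex core, and gives a measure $\nu$ whose support generates $\Gamma$.

We keep from \cite{CM07a,CM07b,LNP21,Le23} the idea of subtracting bumps one scale at a time. Two changes shorten the argument.

First, we build the approximation operator by integrating against $\mu$, instead of summing over a covering by shadows. Its kernel is bounded by a geometric series of densities $d\mu_x/d\mu$, each of bounded integral (Lemma \ref{kernel}). This replaces the covering lemma, the shadow lemma, the two contraction lemmas, the estimates on the potential gap and the symmetry lemma used in \cite{Le23}.

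Second, the proofs in \cite{LNP21,Le23} subtract an approximation of a fixed fraction of the remainder. The ratio between the largest and smallest values of the remainder may then grow, and it has to be controlled at all distances by a separate induction. We subtract only an approximation of the part of the remainder lying above a constant floor. The remainder then stays between the floor and twice the floor, and the induction takes a few lines (Lemma \ref{induction}).

The proof of Theorem \ref{main} occupies Sections 2 and 3. It uses only the defining properties of the densities and elementary hyperbolic geometry. In Section 4 we deduce the two Fourier decay statements of \cite{Le23}, now without (R). As in that paper, this last step quotes Li's theorem \cite{Li22}, which we do not reprove.

\begin{corollary}\label{circle}
Let $d=2$, let $F$ and $\mu$ be as in Theorem \ref{main}, and let $\beta\in(0,1]$. There is $\varepsilon>0$ with the following property. For every $R\ge1$ there is $C$ such that
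\[
\Big|\int e^{is\varphi}\chi\,d\mu\Big|\le C|s|^{-\varepsilon}\qquad(s\ne0)
\]
for all real functions $\chi,\varphi$ on $\partial_\infty\HH^2$ with $\|\chi\|_{C^\beta}\le R$, $\|\varphi\|_{C^2}\le R$ and $|\varphi'|\ge1/R$ on $\operatorname{supp}\chi$.
\end{corollary}

\begin{theorem}\label{flow}
Let $d=2$, let $F$ be any potential, and let $\beta\in(0,1]$. There is $\varepsilon>0$ with the following property. Let $\chi:T^1M\to\R$ be $\beta$-Hölder with compact support $K$, let $U$ be an open set containing $K$, and let $R\ge1$. There is $C$ such that
\[
\Big|\int e^{is\varphi}\chi\,dm_F\Big|\le C|s|^{-\varepsilon}\qquad(s\ne0)
\]
for every $\varphi:U\to\R$ with $\|\varphi\|_{C^2}\le R$ and $\|d\varphi\|\ge1/R$ on $K$. In particular, for every $C^2$ chart $\Phi:U\to\R^3$, the Fourier transform of $\Phi_*(\chi\,m_F)$ is $O(|\zeta|^{-\varepsilon})$.
\end{theorem}

\section{Preliminaries}

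Fix $F$ and $o$. We also write $F$ for the lift of the potential to $T^1\HH^d$. Subtracting a constant from $F$ changes neither the densities nor $m_F$, so we assume $\delta_{\Gamma,F}=0$.

Let $N$ be a closed $r$-neighbourhood of the convex hull of $\Lambda$, with $r$ so large that $o\in N$. The set $N$ is convex and $\Gamma$-invariant, and it contains every ray $[x,\xi)$ with $x\in N$ and $\xi\in\Lambda$. By convex-cocompactness, there is $D$ such that every point of $N$ is within distance $D$ of $\Gamma o$. Over the $1$-neighbourhood of $N$, the function $F$ is bounded and uniformly Hölder, with some exponent $a\in(0,1]$. In Sections 2 and 3, the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on these data and on the exponent $\alpha$ below.

\subsection{Rays and visual distances}

For $\xi,\eta\in\partial_\infty\HH^d$, let $\theta_x(\xi,\eta)$ be half the angle between the rays $[x,\xi)$ and $[x,\eta)$. The visual distance is $d_x=\sin\theta_x$, and it satisfies $d_y\le e^{d(x,y)}d_x$. If $y\in[x,\xi)$, then
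\begin{equation}\label{tan}
\tan\theta_y(\xi,\eta)=e^{d(x,y)}\tan\theta_x(\xi,\eta).
\end{equation}
Indeed, in the upper half-space with $\xi=0$ and $x$ at height $h$ above $0$, one has $\tan\theta_x(\xi,\eta)=|\eta|/h$. We denote by $\xi_t$ the point of $[o,\xi)$ at distance $t$ from $o$. We need the thinness of triangles in the following form.

\begin{lemma}\label{thin}
Let $t\ge0$ be an integer, and let $s=s_t(\xi,\eta)$ be the largest integer in $[0,t]$ such that $d_o(\xi,\eta)\le e^{-s}$. Then some point $z\in[\eta_t,\xi)$ satisfies $d(z,\xi_s)\le3$. If $s=t$, one can take $z=\eta_t$.
\end{lemma}

\begin{proof}
We have $\sinh\big(\frac12d(\xi_s,\eta_s)\big)=\sinh(s)\,d_o(\xi,\eta)\le\frac12$, so $d(\xi_s,\eta_s)\le1$. This settles the case $s=t$. If $s<t$, then $d_o(\xi,\eta)>e^{-s-1}$. By \eqref{tan} applied along $[o,\eta)$, the angle $2\theta$ at $\eta_s$ of the triangle $(\eta_s,\eta_t,\xi)$ satisfies $\tan\theta>1/e$. The opposite side passes within $\operatorname{arcosh}(1/\sin\theta)<2$ of $\eta_s$, the worst case being that of two ideal vertices.
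\end{proof}

\subsection{The Gibbs cocycle}

Let $\int_x^yF$ be the integral of $F$ along the unit tangent vectors of the oriented segment $[x,y]$. The Gibbs cocycle is
\[
C_\xi(x,y)=\lim_{t\to\infty}\Big(\int_y^{\xi_t}F-\int_x^{\xi_t}F\Big).
\]
It satisfies $C_\xi(x,z)=C_\xi(x,y)+C_\xi(y,z)$, and $C_\xi(x,y)=-\int_x^yF$ when $y\in[x,\xi)$. The next estimates are standard (compare \cite[Chapter 3]{PPS15}), and we include their proof.

\begin{lemma}\label{holder}
Let $0<\alpha\le a/2$. For $x,y\in N$ and $\xi,\eta\in\Lambda$,
\[
|C_\xi(x,y)|\lesssim d(x,y)^\alpha+d(x,y),\qquad
|C_\xi(x,y)-C_\eta(x,y)|\lesssim\big(e^{d(x,y)}d_x(\xi,\eta)\big)^\alpha .
\]
\end{lemma}

\begin{proof}
Suppose first that $d(x,y)\le1$. Let $v,w$ be the unit vectors at $x,y$ pointing to $\xi$. Let $b$ be the number such that $\phi_bv$ and $w$ lie on the same stable horosphere, so that $|b|\le d(x,y)$. Then
\[
-C_\xi(x,y)=\int_0^bF(\phi_tv)\,dt+\int_0^\infty\big(F(\phi_{t+b}v)-F(\phi_tw)\big)\,dt .
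\]
The last integrand is $O(e^{-at}d(x,y)^a)$, which gives the first bound. Now replace $\xi$ by $\eta$, and put $\rho=d_x(\xi,\eta)$. This moves $v$, $w$ and $b$ by $O(\rho)$. The first integral changes by $O(\rho^a)$. Since $\phi_t$ is $O(e^t)$-Lipschitz, the second changes by at most a constant times
\[
\int_0^\infty\min\big(e^{-at},(e^t\rho)^a\big)\,dt\lesssim\rho^{a/2}\le\rho^\alpha .
\]

In general, cut $[x,y]$ at the points $x_j$ with $d(x,x_j)=j$, and add the bounds for the pieces. For the second bound, use $d_{x_j}\le e^jd_x$ and sum a geometric series.
\end{proof}

\subsection{Patterson-Sullivan densities}

The densities are finite nonzero measures on $\Lambda$ such that
\[
\gamma_*\mu_x=\mu_{\gamma x},\qquad \frac{d\mu_x}{d\mu_y}(\xi)=e^{-C_\xi(x,y)} .
\]
Their common support is closed and $\Gamma$-invariant, hence equal to $\Lambda$. We normalize $\mu=\mu_o$ to have mass one, and set
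\[
f_x(\xi)=\frac{d\mu_x}{d\mu}(\xi)=e^{C_\xi(o,x)} .
\]
For $x,y\in N$ and $\xi,\eta\in\Lambda$, the two bounds of Lemma \ref{holder} give
\begin{align}
f_x(\xi)&\asymp f_y(\xi)&&\text{if } d(x,y)\le D+3,\label{harnack}\\
\frac{f_x(\eta)}{f_y(\eta)}&\asymp\frac{f_x(\xi)}{f_y(\xi)}=e^{\int_x^yF}&&\text{if } y\in[x,\xi)\text{ and }d_x(\xi,\eta)\le e^{-d(x,y)}.\label{distortion}
\end{align}
Since $\mu_{\gamma o}$ has mass one for every $\gamma$, it follows from \eqref{harnack} that
\begin{equation}\label{mass}
\int f_x\,d\mu=\mu_x(\Lambda)\asymp1\qquad(x\in N).
\end{equation}

The next lemma is a variant of the compactness step in Sullivan's shadow lemma \cite{Su79}.

\begin{lemma}\label{annulus}
There is $L>0$ such that the sets $W(y,\xi)=\{\eta\in\Lambda: e^{-L}<\tan\theta_y(\xi,\eta)<1\}$ satisfy $\mu_y(W(y,\xi))\gtrsim1$ for all $y\in N$ and $\xi\in\Lambda$.
\end{lemma}

\begin{proof}
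By equivariance and \eqref{harnack}, it is enough to bound $\mu(W(y,\xi))$ from below when $(y,\xi)$ lies in the compact set $(N\cap\overline B(o,D))\times\Lambda$. Fix $(y_0,\xi_0)$ in this set. As $\Lambda$ has no isolated point, some $\eta\in\Lambda$ satisfies $0<\tan\theta_{y_0}(\xi_0,\eta)<1$. For large $L$, a fixed neighbourhood of $\eta$ in $\Lambda$ is contained in $W(y,\xi)$ for all $(y,\xi)$ near $(y_0,\xi_0)$. This neighbourhood has positive measure, and we conclude by taking a finite subcover.
\end{proof}

For a ray lying over the convex core, the following inequality is immediate from (R). In fact it holds for every potential, as Connell and Muchnik showed for cocompact groups \cite{CM07b}. The last step of the proof is Datko's classical passage from integrability to exponential decay \cite{Da70}.

\begin{lemma}\label{decay}
There is $\kappa>0$ such that $e^{\int_x^yF}\lesssim e^{-\kappa d(x,y)}$ for all $x\in N$, $\xi\in\Lambda$ and $y\in[x,\xi)$.
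\end{lemma}

\begin{proof}
Let $y_t\in[x,\xi)$ be at distance $t$ from $x$, and put $\sigma(t)=\int_x^{y_t}F$ and $W_t=W(y_t,\xi)$. By \eqref{tan}, the points of $W_t$ are within $d_x$-distance $e^{-t}$ of $\xi$, and a given point belongs to $W_t$ only for $t$ in an interval of length $L$. So \eqref{distortion} and Lemma \ref{annulus} give $\mu_x(W_t)\gtrsim e^{\sigma(t)}$, and then
\[
\int_0^\infty e^{\sigma(t)}\,dt\lesssim\int_0^\infty\mu_x(W_t)\,dt\le L\,\mu_x(\Lambda)\lesssim1 .
\]
Hence there is $\ell$, independent of $x$ and $\xi$, such that $\sigma(t)\le-1$ for some $t\in[1,\ell]$. Starting again from $y_t$, and so on, we cut the ray into segments of length between $1$ and $\ell$, on each of which $F$ has integral at most $-1$. As $F$ is bounded over $N$, the lemma holds with $\kappa=1/\ell$.
\end{proof}

\section{Patterson-Sullivan densities are stationary measures}

\subsection{Stationary measures}

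Since $\gamma_*\mu=f_{\gamma o}\,\mu$, we look for weights $\nu(\gamma)>0$ such that
\begin{equation}\label{goal}
\sum_{\gamma\in\Gamma}\nu(\gamma)f_{\gamma o}=1\quad\text{on }\Lambda .
\end{equation}
Integrating \eqref{goal} against $\mu$ shows that such a $\nu$ has mass one, and $\mu$ is then $\nu$-stationary.

Fix $\alpha=\min(a,\kappa)/2$. For a function $u:\Lambda\to\R$, we measure its regularity at scale $e^{-t}$ by
\[
[u]_t=\sup_{\xi\ne\eta}\frac{|u(\xi)-u(\eta)|}{\big(e^td_o(\xi,\eta)\big)^\alpha}=e^{-\alpha t}[u]_0 .
\]

\subsection{The approximation operator}

Enumerate $\Gamma$. For an integer $t\ge0$ and $\eta\in\Lambda$, let $\gamma_t(\eta)$ be the first element $\gamma$ with $d(\gamma o,\eta_t)\le D$. The map $\gamma_t$ is Borel, and its values satisfy $d(o,\gamma o)\le t+D$. Define
\[
k_t(\xi,\eta)=f_{\gamma_t(\eta)o}(\xi),\qquad
P_tu(\xi)=\int_\Lambda k_t(\xi,\eta)\,u(\eta)\,d\mu(\eta).
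\]
Thus $P_tu$ is a finite combination of the functions $f_{\gamma o}$, with coefficients given by the measure $(\gamma_t)_*(u\mu)$ on $\Gamma$. The following estimate trades a density evaluated at $\xi$ for one evaluated at $\eta$, which we can integrate. Related bounds, also organized by the time at which two rays separate, appear in \cite[Section 4]{CM07b}.

\begin{lemma}[Kernel estimate]\label{kernel}
Let $\xi,\eta\in\Lambda$ and $s=s_t(\xi,\eta)$. Then
\[
k_t(\xi,\eta)\lesssim e^{-\kappa(t-s)}f_{\xi_s}(\eta).
\]
If $s=t$, the two sides are comparable.
\end{lemma}

\begin{proof}
Let $z\in[\eta_t,\xi)$ be given by Lemma \ref{thin}. By \eqref{harnack} we have $f_z(\xi)\asymp f_{\xi_s}(\xi)$, and by \eqref{distortion} with $x=o$ and $y=\xi_s$ we have $f_{\xi_s}(\xi)\asymp f_{\xi_s}(\eta)$. Therefore
\[
k_t(\xi,\eta)\asymp f_{\eta_t}(\xi)=e^{\int_{\eta_t}^zF}f_z(\xi)\asymp e^{\int_{\eta_t}^zF}f_{\xi_s}(\eta).
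\]
Since $d(\eta_t,z)\ge t-s-3$, Lemma \ref{decay} gives the upper bound. If $s=t$, then $z=\eta_t$ and the integral vanishes.
\end{proof}

\begin{lemma}[Approximation lemma]\label{approx}
There is $A\ge1$ such that, for every integer $t\ge0$ and every $\alpha$-Hölder function $u$ on $\Lambda$,
\[
A^{-1}\le P_t1\le A,\qquad \|P_tu-u\,P_t1\|_\infty\le A\,[u]_t,\qquad [P_tu]_t\le A\,\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
Split $\Lambda$ according to the value of $s=s_t(\xi,\eta)$, and note that $e^td_o(\xi,\eta)\le e^{t-s}$. Lemma \ref{kernel} and \eqref{mass} give
\[
\int k_t(\xi,\eta)\Big(1+\big(e^td_o(\xi,\eta)\big)^\alpha\Big)\,d\mu(\eta)
\lesssim\sum_{s=0}^te^{-(\kappa-\alpha)(t-s)}\int f_{\xi_s}\,d\mu\lesssim1 .
\]
This proves the upper bound on $P_t1$ and the second assertion.

By \eqref{tan}, every $\eta\in W(\xi_t,\xi)$ has $s_t(\xi,\eta)=t$. So Lemmas \ref{kernel} and \ref{annulus} give
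\[
P_t1(\xi)\gtrsim\int_{W(\xi_t,\xi)}f_{\xi_t}\,d\mu=\mu_{\xi_t}(W(\xi_t,\xi))\gtrsim1 .
\]

Finally, $|p-p'|\le(p+p')\,|\log p-\log p'|$ for all $p,p'>0$, so Lemma \ref{holder} gives
\[
|k_t(\xi,\eta)-k_t(\xi',\eta)|\lesssim\big(k_t(\xi,\eta)+k_t(\xi',\eta)\big)\big(e^td_o(\xi,\xi')\big)^\alpha .
\]
Integrating in $\eta$ and using $P_t1\lesssim1$ proves the last assertion.
\end{proof}

\subsection{The construction of $\nu$}

Put $q=1/(3A^2)$, choose an integer $T\ge1$ with $2e^{-\alpha T}\le q$, and let $Q_n=A^{-1}P_{nT}$. To obtain full support, we set aside a little mass on each element of $\Gamma$. Choose numbers $\nu_0(\gamma)>0$ so small that
\begin{equation}\label{seed}
\sum_\gamma\nu_0(\gamma)\Big(\|f_{\gamma o}\|_\infty+[f_{\gamma o}]_0+e^{d(o,\gamma o)}\Big)\le q .
\end{equation}
Define functions $u_n$ on $\Lambda$ by
\begin{equation}\label{rec}
u_0=1-\sum_\gamma\nu_0(\gamma)f_{\gamma o},\qquad (1-q)\,u_{n+1}=u_n-Q_nu_n+q .
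\end{equation}
Here is the meaning of this recursion. We are decomposing the constant $2$, and the remainder after $n$ steps is $(1-q)^n(1+u_n)$. The next step subtracts $Q_n$ applied to the excess of this remainder over the floor $(1-q)^n$, and then lowers the floor.

\begin{lemma}\label{induction}
For every $n\ge0$, we have $0\le u_n\le1$ and $[u_n]_{nT}\le q$.
\end{lemma}

\begin{proof}
The case $n=0$ follows from \eqref{seed}. Assume the claim for $n$, and let $h=Q_n1$. Lemma \ref{approx} gives
\[
3q\le h\le1,\qquad |Q_nu_n-hu_n|\le q,\qquad [Q_nu_n]_{nT}\le1 .
\]
The first two bounds and \eqref{rec} yield
\[
0\le(1-h)u_n\le(1-q)\,u_{n+1}\le(1-h)u_n+2q\le1-q .
\]
The third, together with $q\le1/3$, yields
\[
[u_{n+1}]_{(n+1)T}=e^{-\alpha T}[u_{n+1}]_{nT}\le e^{-\alpha T}\,\frac{q+1}{1-q}\le2e^{-\alpha T}\le q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply \eqref{rec} by $(1-q)^n$ and sum over $n$. The series telescopes:
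\[
\sum_{n\ge0}(1-q)^nQ_nu_n=u_0+\sum_{n\ge0}q(1-q)^n=2-\sum_\gamma\nu_0(\gamma)f_{\gamma o}.
\]
This is \eqref{goal} for
\[
\nu=\frac12\,\nu_0+\frac1{2A}\sum_{n\ge0}(1-q)^n\,(\gamma_{nT})_*(u_n\mu).
\]
By Lemma \ref{induction}, each $(\gamma_{nT})_*(u_n\mu)$ is a nonnegative measure of mass at most one, and it is carried by $\{\gamma:d(o,\gamma o)\le nT+D\}$. Hence $\nu\ge\nu_0/2>0$. If $\varepsilon\in(0,1]$ satisfies $(1-q)e^{\varepsilon T}<1$, then
\[
\sum_\gamma\nu(\gamma)\,e^{\varepsilon d(o,\gamma o)}\le q+\sum_{n\ge0}(1-q)^ne^{\varepsilon(nT+D)}<\infty .\qedhere
\]
\end{proof}

\section{Consequences on equilibrium states}

From now on $d=2$. The deductions below follow the plan of \cite[Section 4]{Le23}. Their analytic input is the following result.

\begin{theorem}[{\cite[Theorem 1.5]{Li22}}]\label{li}
Let $\nu$ be a probability measure on $\mathrm{SL}_2(\R)$ with exponential moment, whose support generates a Zariski dense subgroup. Let $\mu$ be its stationary measure on $\mathbb P(\R^2)$. For every $\beta>0$ there are $\varepsilon_0,\varepsilon_1>0$ such that, for all large enough $s$,
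\[
\Big|\int e^{is\varphi}\chi\,d\mu\Big|\le s^{-\varepsilon_1}
\]
whenever the real functions $\varphi,\chi$ satisfy $\|\chi\|_\infty\le1$, $|\varphi'|\ge s^{-\varepsilon_0}$ on $\operatorname{supp}\chi$, and $\|\varphi\|_{C^2}+c_\beta(\chi)\le s^{\varepsilon_0}$. Here $c_\beta$ denotes the $\beta$-Hölder seminorm.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{circle}]
Identify $\partial_\infty\HH^2$ with $\mathbb P(\R^2)$. Lift the measure $\nu$ of Theorem \ref{main} to $\mathrm{SL}_2(\R)$, by sharing the mass of each element equally between its two lifts. The lifted measure has exponential moment, since $\|g\|^2\asymp e^{d(o,go)}$. Its support is the preimage of $\Gamma$, which is Zariski dense because $\Gamma$ is non-elementary. Theorem \ref{li} therefore applies to $\pm\varphi$ and $\chi/R$ as soon as $|s|$ is large in terms of $R$. For the remaining values of $s$, the trivial bound $R$ suffices.
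\end{proof}

To pass to $m_F$, we use the Hopf coordinates $(v^+,v^-,t)$ of a vector $v\in T^1\HH^2$. Here $v^\pm$ are the endpoints of the geodesic defined by $v$, and $t$ is the signed distance to the base point $\pi(v)$ from the point of this geodesic closest to $o$. These coordinates are smooth. Let $\mu^\iota$ and $f^\iota_x$ be the analogues of $\mu$ and $f_x$ for the potential $v\mapsto F(-v)$. By \cite[Chapter 3 and Theorem 6.1]{PPS15}, the lift of $m_F$ is a constant multiple of
\[
G(v)\,d\mu(v^+)\,d\mu^\iota(v^-)\,dt,\qquad G(v)=f_{\pi(v)}(v^+)\,f^\iota_{\pi(v)}(v^-).
\]
By Lemma \ref{holder}, $G$ is locally $(a/2)$-Hölder on the set where $v^\pm\in\Lambda$.

\begin{proof}[Proof of Theorem \ref{flow}]
Cover $K$ by finitely many small boxes in Hopf coordinates, with closures in $U$. If the boxes are small enough in terms of $K$, $U$ and $R$, then for each admissible $\varphi$ and each box, one of the three partial derivatives of $\varphi$ is bounded away from zero on that box. The lower bound is independent of $\varphi$. Take a smooth partition of unity subordinate to this cover, and extend $G$ to a Hölder function on each box. We are left with finitely many integrals
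\[
\iiint e^{is\varphi}\,g\;d\mu(v^+)\,d\mu^\iota(v^-)\,dt ,
\]
where $g$ is independent of $\varphi$, compactly supported in one box, and Hölder with exponent $\beta'=\min(\beta,a/2)$. We integrate first in a variable whose partial derivative is bounded away from zero.

If this variable is $v^+$ or $v^-$, we extend the phase to the whole circle by a fixed cutoff, and apply Corollary \ref{circle} to $\mu$ or to $\mu^\iota$ with exponent $\beta'$. The bound is uniform in the other two variables.

If the variable is $t$, the substitution $\tau=\varphi(v^+,v^-,t)$ turns the inner integral into $\int e^{is\tau}h(\tau)\,d\tau$. The function $h$ has uniformly bounded support and uniformly bounded $C^{\beta'}$ norm. Hence, for $|s|\ge1$,
\[
\Big|\int e^{is\tau}h(\tau)\,d\tau\Big|=\frac12\Big|\int e^{is\tau}\big(h(\tau)-h(\tau+\pi/s)\big)\,d\tau\Big|=O(|s|^{-\beta'}).
\]

This proves the first assertion, with an exponent depending only on $\Gamma$, $F$ and $\beta$. For a chart $\Phi$, shrink $U$ to a relatively compact neighbourhood of $K$. The phases $\varphi=\omega\cdot\Phi$, for unit vectors $\omega\in\R^3$, then satisfy the hypotheses with a common $R$. Taking $\omega=\zeta/|\zeta|$ and $s=|\zeta|$ gives the second assertion.
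\end{proof}

\begin{remark}
The proof is local, so it applies equally to the lift of $m_F$ to $T^1\HH^2$. The dependence of $\varepsilon$ on $\beta$, left implicit in \cite{Le23}, cannot be removed: for $\beta<1$, the Fourier transform of a $\beta$-Hölder function of $t$ may decay no faster than $|s|^{-\beta}$.
\end{remark}

\end{document}
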